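\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\dd}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\DeclareMathOperator{\tp}{Tp}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\begin{abstract}
Feh\'er, N\'emethi and Rim\'anyi computed the equivariant classes of the coincident root loci of binary forms, and showed that two such classes generate the relations in the cohomology ring of the GIT moduli space. We give short proofs of both results. The spectral sequences and Betti number counts of the original proof are replaced by Gysin sequences and one divisibility argument for products of linear forms. The same argument handles odd and even degrees, and stable and semistable forms.
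\end{abstract}

\title{Coincident roots and the moduli of binary forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Relations in the cohomology ring of a GIT quotient are easy to produce: the class of any invariant subvariety of the discarded locus is one. It is harder to show that a given list of relations is complete, and that discarding the locus creates no new classes. For semistable points the theory of Kirwan \cite{Ki1} is available. It does not cover the stable locus when there are strictly semistable points, as happens for binary forms of even degree.

\medskip

Let $G=GL_2(\C)$ act on the space $V=V_d=S^d\C^2$ of forms of degree $d$ in $x,y$. A partition $\lambda=(\lambda_1,\ldots,\lambda_n)=(1^{e_1}\ldots r^{e_r})$ of $d$ determines the \emph{coincident root locus}
$$X_\lambda=\{\ell_1^{\lambda_1}\cdots\ell_n^{\lambda_n}\ :\ \ell_j\in V_1\}\subset V.$$
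Its equivariant class $\tp_\lambda\in H^*(BG)$ is called its \emph{Thom polynomial}. Extending formulas of Hilbert and Kirwan, Feh\'er, N\'emethi and Rim\'anyi \cite{FNR} found a closed expression for $\tp_\lambda$. They then presented the rings $H_G^*(X^{ss})$, $H^*(X^s/G)$ and $H^*(X^{ss}/G)$ with two Thom polynomials as relations. Here $X^{ss}$ and $X^s$ are the sets of semistable and stable forms. These results are 3.4, 4.3, 4.5 and 4.10 in \cite{FNR}, and Theorems \ref{formula}, \ref{rings} and \ref{quotient} below.

The presentations were proved with the spectral sequences of two stratifications. One computes the cohomology of each stratum, proves degeneration, and compares Poincar\'e series. For stable forms of even degree one normal Euler class is a zero divisor. Degeneration then requires computing a further family of Thom polynomials and showing that none of them lies in a certain ideal.

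Other computations of $\tp_\lambda$ appear in \cite{Ko,ST,FJ,Ra}. The closest work to ours is that of Spink and Tseng \cite{ST}. They give a quick proof of the formula in $\p V$. They also present the rational \emph{Chow} ring of the complement of $X_{(1^{d-k},k)}$ with two relations; for $k=2$ see also \cite{EF}. The excision sequence of Chow groups is right exact, so the question of new classes does not arise there. For $X^{ss}$ the Chow and cohomology rings agree by a general theorem (see \cite{AL}), but for $X^s$ in even degree we know of no proof of the cohomological statement other than that of \cite{FNR}. The recent treatment of stable plane quartics \cite{DG} obtains relations by integrating an Euler class along a fibre, as we do, and proves them complete by a separate computation of Betti numbers.

In this note we use no stratification and need no Betti numbers in advance. The discarded locus is the image of a vector bundle over $\p^1$. We first delete a small cone containing the points with more than one preimage. This cone is either the origin or the set of powers of quadratic forms, and deleting it imposes one relation, a product of linear forms. After that the Gysin map of the bundle is injective, by unique factorization in $\Q[u,v]$. This gives the generators and the relations at once (Theorem \ref{main}), and it is the main simplification. The ring of the compact quotient follows by Poincar\'e duality.

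Section \ref{review} contains three general lemmas. In Section \ref{loci} we derive the formula for $\tp_\lambda$. The idea of ordering the roots is taken from \cite{ST}, and the only further saving there is that we avoid passing through $\p V$. Section \ref{moduli} treats the moduli spaces. No result of \cite{FNR} or \cite{ST} is used in the proofs.

\section{Review on equivariant push-forward maps}\label{review}

Cohomology has rational coefficients. Since $H^*(BG;\Z)$ is torsion free, this loses no information about $\tp_\lambda$. Let $T\subset G$ be the diagonal torus, acting on $x,y\in V_1$ with weights $u,v$. Put
$$S=H^*(BT)=\Q[u,v],\qquad R=H^*(BG)=\Q[c_1,c_2]\subset S,$$
where $c_1=u+v$ and $c_2=uv$. For $a\in S$ write
$$a^*(u,v)=a(v,u),\qquad \dd a=\frac{a-a^*}{u-v}.$$
The map $\dd:S\to R$ is $R$-linear and $\dd u=1$. We have $S=R\oplus RL$ for every linear form $L$ not proportional to $c_1$. The monomial $x^{d-l}y^l$ has weight
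$$w_l=(d-l)u+lv\qquad(0\le l\le d).$$
These linear forms are pairwise non-proportional, and $w_l^*=w_{d-l}$.

We use the standard properties of equivariant classes \cite{AF,EG}. A proper equivariant morphism $f$ of smooth varieties has a push-forward $f_!$. It satisfies the projection formula and commutes with restriction to invariant open subsets of the target. If $f$ maps an invariant subvariety $Y$ onto $Z$ with finite degree $m$, then $f_![Y]=m[Z]$. The cohomology of a vector bundle $W$ is identified with that of its base, and the class of the zero section is the Euler class $e(W)$. The $T$-equivariant class of a coordinate subspace of $V$ is the product of the missing weights.

Let $\p^1$ be the space of lines in $V_1$. Restriction to the point $[y]$ identifies $H_G^*(\p^1)$ with $S$. The restriction of $a\in S$ to $[x]$ is then $a^*$. For $I\subset\{1,\ldots,n\}$ let $p_I\in(\p^1)^n$ have coordinate $[y]$ at the places in $I$ and $[x]$ elsewhere. The first lemma is a case of the localization formula \cite{AB}, with a direct proof.

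\begin{lemma}\label{push}
Let $W\subset(\p^1)^n\times V$ be a $G$-invariant subbundle, with fibre $W_I\subset V$ over $p_I$, and let $\pi:W\to V$ be the projection. For $a\in H_G^*((\p^1)^n)$ we have in $S$
$$(v-u)^n\,\pi_!(a)=\sum_I(-1)^{|I|}\,a|_{p_I}\,[W_I].$$
\end{lemma}

\begin{proof}
Work $T$-equivariantly, and let $\gamma$ be the tautological bundle of $\p^1$. The point $[x]$ is the zero locus of $\gamma\to V_1/\C x$, so its class is $v-c_1(\gamma)$. Likewise $[y]$ has class $u-c_1(\gamma)$. The difference is $v-u$. Multiplying over the $n$ factors gives $(v-u)^n=\sum_I(-1)^{|I|}[p_I]$. Multiply this by $a$, pull back to $W$ and apply $\pi_!$.
\end{proof}

The second lemma is the Gysin sequence, in a form that allows the deleted subvariety to be singular.

\begin{lemma}\label{gysin}
Let $f:Y\to X$ be a proper $G$-morphism of smooth connected varieties. Suppose that its non-empty fibres are the orbits of a finite, possibly trivial, group $\Gamma$ of $G$-automorphisms of $Y$, which acts trivially on $H_G^*(Y)$. If $f_!$ is injective, then restriction induces a ring isomorphism
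$$H_G^*(X)/f_!H_G^*(Y)\cong H_G^*(X\setminus f(Y)).$$
\end{lemma}

\begin{proof}
By properness $Z=f(Y)$ is closed and homeomorphic to $Y/\Gamma$. The rational Borel--Moore homology of a finite quotient is the space of coinvariants. Hence $f$ identifies the equivariant Borel--Moore homology \cite{EG} of $Y$ with that of $Z$. Put $c=\dim X-\dim Y$. By Poincar\'e duality on $Y$, $X$ and $X\setminus Z$, the long exact sequence of the closed subset $Z\subset X$ becomes
$$H_G^{i-2c}(Y)\xrightarrow{f_!}H_G^i(X)\to H_G^i(X\setminus Z)\to H_G^{i+1-2c}(Y)\xrightarrow{f_!}H_G^{i+1}(X).$$
The claim follows.
\end{proof}

\begin{lemma}\label{cone}
Let $F,W$ be $G$-vector bundles over $N$, where $N$ is a point or $\p^1$, and assume $e(W)\ne0$. Let $\rho:F\to W$ be a proper $G$-morphism over $N$, not necessarily linear, which preserves the zero sections. Suppose that its non-empty fibres are the orbits of a finite group of scalars. Then
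$$H_G^*(W\setminus\rho(F))=H_G^*(N)\big/\big(e(W)/e(F)\big).$$
The case $F=0$, with $e(F)=1$, is included.
\end{lemma}

\begin{proof}
By the projection formula $\rho_!$ is multiplication by $\rho_!(1)$ on the domain $H_G^*(N)$. Pushing forward the zero section gives $e(F)\rho_!(1)=e(W)\ne0$. So $\rho_!$ is injective, and Lemma \ref{gysin} applies.
\end{proof}

\section{Classes of coincident root loci}\label{loci}

\begin{theorem}\label{formula}
Let $\lambda=(1^{e_1}\ldots r^{e_r})$ be a partition of $d$ with $n$ parts, and put $C=w_0w_1\cdots w_d$. Then
$$\tp_\lambda=\frac{C}{(v-u)^n}\sum_{s_1,\ldots,s_r}\frac{(-1)^{\sum_i s_i}}{\prod_i s_i!\,(e_i-s_i)!}\cdot\frac1{du-(\sum_i is_i)(u-v)},$$
where the sum is over $0\le s_i\le e_i$.
\end{theorem}

\begin{proof}
Let $W\subset(\p^1)^n\times V$ be the line bundle whose fibre over $([\ell_1],\ldots,[\ell_n])$ is spanned by $\prod_j\ell_j^{\lambda_j}$. It maps onto $X_\lambda$ with degree $\prod_i e_i!$, the number of ways to order the roots of equal multiplicity. The fibre $W_I$ is the coordinate axis of weight $w_{\lambda(I)}$, where $\lambda(I)=\sum_{j\in I}\lambda_j$. By Lemma \ref{push},
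$$(v-u)^n\Big(\prod_ie_i!\Big)\tp_\lambda=\sum_I(-1)^{|I|}\frac{C}{w_{\lambda(I)}}.$$
There are $\prod_i\binom{e_i}{s_i}$ subsets $I$ which select $s_i$ parts equal to $i$ for every $i$. For each of them $w_{\lambda(I)}=du-(\sum_i is_i)(u-v)$.
\end{proof}

For the loci needed in the next section it is enough to mark one root.

\begin{example}\label{one}
For $2\le k\le d$ put
$$E_k=\{([\ell],f)\in\p^1\times V\ :\ \ell^k\mid f\},\qquad \Pi_k=w_0w_1\cdots w_{k-1}.$$
The fibres of the bundle $E_k$ over $[y]$ and $[x]$ have classes $\Pi_k$ and $\Pi_k^*$. By Lemma \ref{push}, the projection $\pi:E_k\to V$ satisfies
\begin{equation}\label{dd}
\pi_!(a)=\dd(a\Pi_k)\qquad(a\in S).
\end{equation}
Since $\pi$ is birational onto $X_{(1^{d-k},k)}$, we recover the formula $\tp_{(1^{d-k},k)}=\dd\Pi_k$ of \cite{Ki2,FNR}. This derivation is also used in \cite{FJ}.
\end{example}

\begin{example}\label{two}
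Let $d=2h\ge4$. Consider the hypersurface in $E_h$ of those $([\ell],\ell^hg)$ for which the discriminant of $g=g_0x^h+\cdots+g_hy^h$ vanishes. The discriminant is an irreducible $T$-eigenfunction containing the monomial $(g_0g_h)^{h-1}$. Over $[y]$ the axes of $g_0$ and $g_h$ have weights $w_h$ and $w_d$. So the class of the hypersurface is
$$(h-1)(w_h+w_d)=h(h-1)(u+3v).$$
It maps onto $X_{(1^{h-2},2,h)}$ with degree $1$ if $h>2$, and degree $2$ if $h=2$. By \eqref{dd}, $\tp_{(1^{h-2},2,h)}$ is a non-zero rational multiple of $\dd\big((u+3v)\Pi_h\big)$.
\end{example}

\section{Generators and relations for the cohomology of the moduli spaces}\label{moduli}

Let $d\ge3$ and $h=[d/2]$. Denote by $U_k=V\setminus\pi(E_k)$ the set of non-zero forms all of whose roots have multiplicity less than $k$. Then $X^{ss}=U_{h+1}$. For odd $d$ we have $X^s=X^{ss}$, and for even $d$ we have $X^s=U_h$. By \eqref{dd} the image of $\pi_!$ is the ideal
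$$J_k=\dd(\Pi_kS)\subset R.$$
Lemma \ref{gysin} does not apply to $\pi$ itself, since neither $\pi$ nor $\pi_!$ is injective. We show that both become injective when a suitable cone is deleted.

\begin{theorem}\label{main}
For $d/2\le k\le d$, restriction from $V$ induces an isomorphism $R/J_k\cong H_G^*(U_k)$.
\end{theorem}

\begin{proof}
Write $E=E_k$ and $\Pi=\Pi_k$. Note that
$$e(V)=w_0\cdots w_d,\qquad e(E)=w_k\cdots w_d,\qquad \Pi^*=w_{d-k+1}\cdots w_d.$$
Define the cone $O\subset\pi(E)$ by
$$O=\{0\}\quad\text{if }k>d/2,\qquad O=\{g^k:g\in V_2\}\quad\text{if }k=d/2,$$
and put $O'=\pi^{-1}(O)$. A form divisible by the $k$-th powers of two independent linear forms lies in $O$. Thus $\pi:E\setminus O'\to V\setminus O$ is proper and injective, and the complement of its image is $U_k$.

Lemma \ref{cone} gives
$$H_G^*(V\setminus O)=R/(A),\qquad H_G^*(E\setminus O')=S/(B),$$
with $A$ and $B$ as follows. If $k>d/2$, then $O$ and $O'$ are the zero sections, so
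$$A=w_0\cdots w_d,\qquad B=w_k\cdots w_d.$$
If $k=d/2$, then $O$ and $O'$ are the images under $g\mapsto g^k$ of $V_2$ and of the bundle $F=\{([\ell],g)\in\p^1\times V_2:\ell\mid g\}$. Both maps are proper, and their non-empty fibres are the orbits of the $k$-th roots of unity. Up to scalars, $e(V_2)=w_0w_kw_d$ and $e(F)=w_kw_d$. So we may take
$$A=(w_1\cdots w_{k-1})(w_{k+1}\cdots w_{d-1}),\qquad B=w_{k+1}\cdots w_{d-1}.$$
In both cases the factors show that
\begin{equation}\label{div}
B\mid A,\qquad B\mid\Pi^*,\qquad \gcd(B,\Pi)=1,\qquad \Pi\mid uA.
\end{equation}

By \eqref{dd}, the push-forward from $E\setminus O'$ to $V\setminus O$ is
$$S/(B)\to R/(A),\qquad a\mapsto\dd(a\Pi).$$
This map is injective. Indeed, if $A$ divides $\dd(a\Pi)$, then $B$ divides $a\Pi-a^*\Pi^*$. By \eqref{div} it then divides $a\Pi$, and hence $a$. Lemma \ref{gysin} now gives $H_G^*(U_k)=R/(J_k+(A))$. Finally $A=\dd(uA)\in J_k$, because $\Pi\mid uA$.
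\end{proof}

\begin{theorem}\label{rings}
For every $d\ge3$,
$$H_G^*(X^{ss})=\Q[c_1,c_2]\big/\big(\tp_{(1^{d-h-1},h+1)},\ \tp_{(1^{d-h-2},h+2)}\big).$$
If $d=2h$, then also
$$H_G^*(X^s)=\Q[c_1,c_2]\big/\big(\tp_{(1^h,h)},\ \tp_{(1^{h-2},2,h)}\big).$$
The two ideals are $J_{h+1}$ and $J_h$, and for $d=2h$ we have $J_{h+1}=c_1J_h$.
\end{theorem}

\begin{proof}
If the linear form $L$ is not proportional to $c_1$, then $S=R\oplus RL$, so $J_k=(\dd\Pi_k,\dd(L\Pi_k))$. For $k=h+1$ take $L=w_{h+1}$, so that $L\Pi_k=\Pi_{h+2}$. For $k=h=d/2$ take $L=u+3v$. Now apply Theorem \ref{main} and Examples \ref{one} and \ref{two}. If $d=2h$, then $\Pi_{h+1}=hc_1\Pi_h$, which gives the last claim.
\end{proof}

\begin{remark}
In \cite{FNR} the ideal $J_h$ is also written as $(\Pi_h,\dd\Pi_h)$. As $\Pi_h$ is not symmetric, this is to be read as the intersection of that ideal of $S$ with $R$. The two descriptions agree. The identity $\dd(u\Pi_h)=\Pi_h+v\,\dd\Pi_h$ gives $J_hS=(\Pi_h,\dd\Pi_h)$, and $J_hS\cap R=J_h$ because $S=R\oplus Ru$.
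\end{remark}

\begin{discussion} {\bf Passing to the quotients.}
We recall the standard facts on the quotients \cite[Chapters 1 and 4]{MFK}. The variety $\overline M=X^{ss}/G=\Proj\C[V]^{SL_2}$ is irreducible and projective of dimension $d-3$. Let $q:X^{ss}\to\overline M$ be the quotient map. The orbit space $M=X^s/G$ is open in $\overline M$, and $q^{-1}(M)=X^s$. For odd $d$ we have $M=\overline M$. For even $d$ the complement of $M$ is the single point $q(x^hy^h)$.

The action on $X^s$ is proper with finite stabilizers. Therefore $H^*(M)=H_G^*(X^s)$, so Theorem \ref{rings} presents $H^*(X^s/G)$ for all $d$. Also, $M$ is a complex orbifold, so it satisfies Poincar\'e duality over $\Q$ \cite{Sa}. It remains to treat $\overline M$ for even $d$. In \cite[4.13]{FNR} it is observed, as a consequence of the presentation, that $\overline M$ resembles a Thom space. We argue in the other direction and find the Thom class first.
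\end{discussion}

\begin{theorem}\label{quotient}
Let $d=2h\ge4$. The map $q^*:H^*(\overline M)\to H_G^*(X^{ss})=R/c_1J_h$ is injective and gives a ring isomorphism
$$H^*(X^{ss}/G)=\Q\langle1\rangle\oplus\frac{c_1\Q[c_1,c_2]}{\big(\tp_{(1^{h-1},h+1)},\ \tp_{(1^{h-2},h+2)}\big)}.$$
The restriction to $H^*(X^s/G)=R/J_h$ is induced by the identity of $R$.
\end{theorem}

\begin{proof}
The ring $\Lambda=H^*(M)=R/J_h$ is finite dimensional. So the two generators of $J_h$, of degrees $h-1$ and $h$ in $u,v$, form a regular sequence. The Poincar\'e polynomial of $\Lambda$ is therefore
$$\frac{(1-t^{h-1})(1-t^h)}{(1-t)(1-t^2)}\qquad(\deg t=2),$$
and its top cohomological degree is $2d-8$. A finite dimensional graded complete intersection is Gorenstein \cite[Chapter 21]{Ei}: its linear dual is a free module of rank one, generated by any non-zero functional on the top degree. The real dimension of $M$ is $2d-6$. By Poincar\'e duality, $\tilde H^*(\overline M)=H_c^*(M)$ is a free $\Lambda$-module of rank one, generated by any non-zero $\tau\in H^2(\overline M)$.

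For suitable $m>0$, the $SL_2$-invariants of degree $m$ embed $\overline M$ in a projective space. They all transform under $G$ by the same non-trivial power of the determinant. So the hyperplane class pulls back to a non-zero rational multiple of $c_1$, and we can choose $\tau$ with $q^*\tau=c_1$.

The map $q^*$ is $R$-linear on $H_c^*(M)$. Indeed, a class supported on a compact set $K\subset M$ pulls back to one supported on $q^{-1}(K)\subset X^s$, and by excision its products with elements of $R$ can be computed on $X^s$. Hence $q^*(a\tau)=ac_1$ for $a\in R$. Thus $q^*$ maps $\tilde H^*(\overline M)=(R/J_h)\tau$ isomorphically onto $c_1R/c_1J_h$. Since $q^*$ is a ring homomorphism and commutes with restriction to the stable locus, the theorem follows.
\end{proof}

\end{document}
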